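\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pa}{\partial}
\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Po}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{Weyl laws for tunnelling on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of a wave coming from infinity on an asymptotically conic
manifold reaches a given compact set, and how much is transmitted to another end.
The $j$-th singular value of the Poisson operator on any bounded open set is
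$(k/\nu_j)^{(1+o(1))\nu_j}$, where $k$ is the wave number and $\nu_j$ is the $j$-th
frequency of the boundary at infinity. For the transmission matrix between two ends
we prove upper and lower bounds of the same type, uniformly in the energy. The
transmission coefficients obey an exact Weyl law on every surface, and in any
dimension on mirror symmetric manifolds and almost all their deformations. In
dimension three or more this law has exceptions. No analyticity or non-trapping
condition is assumed.
\end{abstract}

\section{Introduction}

This paper is about the part of the scattering matrix that is produced by tunnelling.
We work on scattering manifolds in the sense of Melrose \cite{Me}, with the scattering
matrix constructed by Ito and Nakamura \cite{IN1}. On a conic end, a wave with wave
number $k$ and angular momentum $\nu$ meets the centrifugal barrier at the radius
$\nu/k$. We ask how much of it passes the barrier and arrives in a fixed compact set,
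and how much goes on to another end. We obtain estimates from both sides, and
asymptotic formulas that involve only the volume of the boundary at infinity.

Let $(M,g)$ be a connected Riemannian manifold without boundary, of dimension
$n=d+1\geq 2$. We suppose that the complement $M_\infty$ of some compact set is
identified with $(R,\infty)\times\pa M\ni(r,\theta)$, where $(\pa M,h)$ is a closed
Riemannian manifold. The components $Y_1,Y_2,\dots$ of $\pa M$ correspond to the ends
of $M$. Let $V$ be a smooth real function, and let
\[
P=-\triangle_g+V\quad\text{on }L^2(M).
\]

\begin{ass}
$g=dr^2+r^2h(r)$ on $M_\infty$, and there is $\mu\in(0,1]$ such that
\[
|\pa_r^l\pa_\theta^\alpha(h(r)-h)|\leq C_{l\alpha}r^{-\mu-l},\qquad
|\pa_r^l\pa_\theta^\alpha V|\leq C_{l\alpha}r^{-1-\mu-l}
\]
for all $l$ and $\alpha$.
\end{ass}

Every scattering metric can be put in this form (\cite{JS,GLT}). Assumption~A is in
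force in the whole paper. The energy is denoted by $k^2$, and $k$ ranges over
$I=[k_0,\infty)$ with an arbitrary fixed $k_0>0$. If $V=O(r^{-2-\mu})$, in particular
for the Laplacian, we may take $I=(0,\infty)$.

For $f\in L^2(\pa M)$ there is a unique solution $u=\Po(k)f$ of $(P-k^2)u=0$ with
\[
u\sim r^{-d/2}\bigl(e^{-ikr}f+e^{ikr}S(k)f\bigr)\quad\text{as }r\to\infty
\]
(see Section~2). We call $\Po(k)$ the {\it Poisson operator}. The unitary operator
$S(k)$ is the {\it scattering matrix}. Let $Y$ be a non-empty union of components of
$\pa M$, and let $\Po_Y(k)$ be the restriction of $\Po(k)$ to $L^2(Y)$. We denote the
eigenvalues of $(-\triangle_h+(n-2)^2/4)^{1/2}$ on $Y$ by
$\nu_1(Y)\leq\nu_2(Y)\leq\cdots$. By Weyl's law,
\[
\nu_j(Y)\sim\kappa(Y)\,j^{1/d},\qquad
\kappa(Y)=2\pi\bigl(|B^d|\operatorname{Vol}(Y)\bigr)^{-1/d},
\]
where $|B^d|$ is the volume of the unit ball. The singular values of a compact
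operator are denoted by $s_1(\cdot)\geq s_2(\cdot)\geq\cdots$.

\begin{thm}\label{T1}
Let $\Omega\subset M$ be a non-empty relatively compact open set, and let $\delta>0$.
There is $C>0$ such that
\[
\Bigl(\frac k\nu\Bigr)^{(1+\delta)\nu}\leq s_j\bigl(\chi_\Omega\Po_Y(k)\bigr)
\leq\Bigl(\frac k\nu\Bigr)^{(1-\delta)\nu}
\]
whenever $k\in I$ and $\nu=\nu_j(Y)\geq C(1+k)$.
\end{thm}

Theorem~\ref{T1} is proved in Section~3. The exponent depends neither on $\Omega$ nor
on the interior of $M$. The spectral density of $P$ is $(4\pi k)^{-1}\Po(k)\Po(k)^*$.
Thus the eigenvalues of the spectral density at one energy, cut off to an arbitrarily
small ball, determine the volume of $\pa M$.

Now suppose that $M$ has at least two ends. The block
$S_{21}(k):L^2(Y_1)\to L^2(Y_2)$ of $S(k)$ is the {\it transmission matrix}. We set
\[
\sigma_j(k)=s_j(S_{21}(k)),
\]
so that $\sigma_j(k)^2$ is the probability of transmission in the $j$-th channel.

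\begin{thm}\label{T2}
Let $\delta>0$. There is $C>0$ such that
\[
\Bigl(\frac k\nu\Bigr)^{C\nu}\leq\sigma_j(k)\leq\Bigl(\frac k\nu\Bigr)^{(1-\delta)\nu}
\]
whenever $k\in I$ and $\nu=\nu_j(Y_1)\geq C(1+k)$.
\end{thm}

In particular $\norm{S_{21}(k)}\geq e^{-Ck}$ for large $k$, whatever the geodesic flow
may be. At a fixed energy, the number of channels with $\sigma_j>\e$ is of the exact
order $(\log\frac1\e/\log\log\frac1\e)^{d}$ as $\e\to0$.

A transmitted wave passes one barrier in each end, and Theorem~\ref{T1} suggests the
formula
\begin{equation}\label{weyl}
\log\frac1{\sigma_j(k)}\sim\Theta_j:=
\frac{\kappa(Y_1)+\kappa(Y_2)}{d}\,j^{1/d}\log j\quad\text{as }j\to\infty.
\end{equation}
We call $(M,g,V)$ {\it mirror symmetric} if $M$ has two ends, and they are exchanged
by an isometric involution which preserves $V$ and $r$, and whose fixed point set is a
compact hypersurface cutting $M$ into two connected halves.

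\begin{thm}\label{T3}
Let $k>0$ be fixed.\newline
(1) We always have
$\sum_{i\leq j}\log(1/\sigma_i(k))\geq(1-o(1))\sum_{i\leq j}\Theta_i$.\newline
(2) If $n=2$, then \eqref{weyl} holds.\newline
(3) If $(M,g,V)$ is mirror symmetric, then \eqref{weyl} holds. Moreover, let $g'$ be
any smooth real symmetric tensor and $V'$ any smooth real function, both with compact
support. Then \eqref{weyl} holds for $(M,g+\zeta g',V+\zeta V')$ for almost every real
$\zeta$ such that $g+\zeta g'>0$.\newline
(4) For each $n\geq3$ there is a manifold with two isometric, exactly conic ends for
which \eqref{weyl} fails.
\end{thm}

Theorem~\ref{T1} also gives the asymptotics of phase shifts. Here $M$ may have only
one end.

\begin{cor}\label{C4}
Let $k>0$, and let $0\leq W\in C_0^\infty(M)$, $W\not\equiv0$. Let $S_W(k)$ be the
scattering matrix of $P+W$, and let $e^{i\vartheta_j}\neq1$ be the eigenvalues of
$S(k)^*S_W(k)$, with $\pi\geq|\vartheta_1|\geq|\vartheta_2|\geq\cdots$. Then
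\[
\log\frac1{|\vartheta_j|}\sim\frac{2\kappa(\pa M)}{d}\,j^{1/d}\log j .
\]
\end{cor}

Theorems~\ref{T2} and \ref{T3} and Corollary~\ref{C4} are proved in Section~4, except
for Theorem~\ref{T3}-(4), which is proved in Appendix~A.

\medskip
Melrose and Zworski \cite{MZ} showed that the scattering matrix of a scattering metric
is a Fourier integral operator associated with the geodesic flow of $\pa M$ at time
$\pi$. Ito and Nakamura \cite{IN2} extended this to their framework. These theorems
describe $S(k)$ modulo smoothing operators, and the whole of $S_{21}(k)$ lies in the
remainder. Hempel, Post and Weder \cite{HPW} asked whether two ends are open to each
other, that is, whether $S_{21}\neq0$, and proved that this property is stable. Ito
and Skibsted \cite{IS2} answered the question by showing that $S_{21}(k)$ is
injective. Their result is qualitative. We know of no earlier lower bound or
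asymptotic formula for $\sigma_j(k)$ on manifolds where the variables do not separate.

For the free Laplacian on $\re^n$, Theorem~\ref{T1} follows from the asymptotics of
Bessel functions. Related Euclidean estimates with explicit dependence on $k$ are given
by Rondi and Sini \cite{RoS} and by Kow, Salo and Zou \cite{KSZ}, and the
interpretation by tunnelling is discussed in \cite{MKM}. Under Assumption~A the angular
modes are coupled by terms that decay only like a power of $r$, while the quantities to
be computed are of size $\nu^{-\nu}$. Thus the coupling cannot be treated as an error
term.

Our main tool is a monotone weighted energy on the ends. Such energies go back to Kato
\cite{Ka}, and they underlie the resolvent estimates of Burq \cite{Bu}, Cardoso and
Vodev \cite{CV} and Datchev \cite{Da}. We choose the weights so that almost nothing is
lost in the exponent, and we use the sign of the energy on the inner boundary to select
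subspaces for the min-max principle. The duality in the lower bound is the one used in
quantitative Runge approximation (\cite{RuS}). On surfaces we use an inequality of Dong
\cite{Do}. The use of subharmonicity in a parameter, to pass from one example to almost
all, follows Christiansen's work on resonances \cite{Ch}.

Some questions remain open. For a general manifold with $n\geq3$ we find the order of
$\log\sigma_j$, but we do not know whether $(\log\sigma_j)/\Theta_j$ has a limit. Nor
do we know whether \eqref{weyl} is typical when the two ends are different.

\medskip
We use the following notation. $\chi_\Omega$ is the indicator function of $\Omega$. On
$M_\infty$ we set $t=\log r$, and a dot denotes $\pa_t$. We write
$M_s=M\setminus\{t\geq s\}$ and $\norm{u}_s=\norm{u}_{L^2(M_s)}$, and
$\norm{u}_{[s,s']}$ is the $L^2$-norm on the part $s\leq t\leq s'$ of the ends under
consideration. The norm and the inner product of $L^2(Y)$ carry no subscript. A
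{\it solution} is a solution of $(P-k^2)u=0$, smooth up to the boundary if there is
one. In Sections~2 and 3, and in the proof of Theorem~\ref{T2}, the constants $c,C>0$
are independent of $k\in I$, of $j$, of the parameter $\tau$ below and of the solution.
They may depend on all other data.

\section{Weighted energy estimates on the ends}

Let $\varrho(r,\theta)$ be the ratio of the volume densities of $h(r)$ and $h$. For a
function $u$ on the ends over $Y$ we set
\[
v=r^{d/2}\varrho^{1/2}u,\qquad w=r^{-1/2}v .
\]
Then $(P-k^2)u=0$ becomes
\begin{equation}\label{eqw}
\ddot w=Q_tw+(U-k^2r^2)w\quad\text{in }L^2(Y).
\end{equation}
Here $U=r^2V+O(r^{-\mu})$ is a real function, and $Q_t$ is the operator with the
quadratic form
\[
q_t(w)=\int_Y\Bigl(|d_\theta w|_{h(r)}^2+\frac{(n-2)^2}4|w|^2\Bigr)d\mathrm{vol}_h .
\]
Let $q$ be the same form with $h$ in place of $h(r)$. Its eigenvalues are
$\nu_j(Y)^2$. By Assumption~A and the choice of $I$, there is a function
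$\e(t)=C_0e^{-\mu t}$ such that, for large $t$ and all $k\in I$,
\begin{equation}\label{eps}
|\dot q_t|\leq\tfrac12\e q_t,\qquad|q_t-q|\leq\e q,\qquad|U|\leq\e(1+kr).
\end{equation}
We measure the Cauchy data of $u$ by
\[
N(t)^2=N_u(t)^2=\norm{\dot w(t)}^2+\norm{w(t)}^2+q(w(t)).
\]

We say that a solution has the {\it far field} $(f_-,f_+)\in L^2(Y)^2$ if
\[
\lim_{\rho\to\infty}\frac1\rho\int_\rho^{2\rho}
\norm{v-e^{-ikr}f_--e^{ikr}f_+}^2dr=0 .
\]
The same then holds for the $r$-derivative of the difference, as one sees by
approximating $f_\pm$ by smooth functions and using the Caccioppoli inequality. We
write $|u|_Y^2=\norm{f_-}^2+\norm{f_+}^2$, and we call $u$ {\it outgoing} if $f_-=0$.
The following facts are known. See \cite{IN1}, Theorems~6 and 13, together with
\cite{IS1} for Rellich's theorem and \cite{IS2} for the far fields.

\begin{prop}\label{known}
Let $k>0$.\newline
(1) For each $f\in L^2(\pa M)$, exactly one solution $\Po(k)f$ on $M$ has a far field
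with $f_-=f$. The map $\Po(k)$ is continuous into $L^2_{loc}(M)$, and
$S(k):f_-\mapsto f_+$ is unitary.\newline
(2) The limit $R(k)=(P-k^2-i0)^{-1}$ exists as an operator from $L^2_{comp}(M)$ to
$H^2_{loc}(M)$, and $R(k)\f$ is outgoing.
\end{prop}

The Wronskian of two solutions is independent of $t$. If they have far fields, we find
by averaging at infinity that
\begin{equation}\label{wr}
[u,\tilde u]_Y:=\int_Y(\dot w\tilde w-w\dot{\tilde w})
=2ik\int_Y(f_+\tilde f_--f_-\tilde f_+).
\end{equation}
The case $\tilde u=\bar u$ is the flux identity
\begin{equation}\label{flux}
\Im\int_Y\dot w\bar w=k\bigl(\norm{f_+}^2-\norm{f_-}^2\bigr).
\end{equation}

We now fix $\delta\in(0,1/10)$, and then $t_0\geq1$ so large that \eqref{eps} holds for
$t\geq t_0$ and
\[
\e(t_0)\leq\delta/2,\qquad\int_{t_0}^\infty\e\,dt\leq\delta/4 .
\]
We call a parameter $\tau$ {\it admissible} if $\tau\geq C(1+k)$ with a sufficiently
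large constant $C$, and we set
\[
\Lambda=\log(\tau/k).
\]
Both $\tau$ and $\Lambda$ are then large. Hence any given factor of the form
$\tau^Ck^{-C}e^{C\tau+C\Lambda}$ is at most $e^{\delta\tau\Lambda}$ for admissible
$\tau$. The next proposition contains the two estimates on which the paper rests.

\begin{prop}\label{main}
Let $t_1>t_0$ be fixed, and let $\tau$ be admissible. Let $u$ be a solution on
$[t_0,\infty)\times Y$ with a far field, and set
\[
F_\pm=\Bigl(\norm{\dot w\pm\tau w}^2+(\tau^2+k^2r^2)\norm{w}^2-q_t(w)\Bigr)\Big|_{t=t_0}.
\]
Then
\begin{align}
F_++c\int_{t_0}^{t_1}e^{2\tau(t-t_0)}N^2dt
&\leq e^{2(1+\delta)\tau\Lambda}|u|_Y^2,\label{plus}\\
-F_-+c\int_{t_0}^{t_1}e^{-2\tau(t-t_0)}N^2dt
&\leq e^{-2(1-\delta)\tau\Lambda}|u|_Y^2+e^{-\tau\Lambda}N(t_0)^2.\label{minus}
\end{align}
\end{prop}

\begin{proof}
Let $p(t)$ and $\gamma(t)$ be piecewise smooth real functions, with $p$ continuous. We
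set $\psi=\int_{t_0}^tp$, $m=\exp(-\int_{t_0}^t\gamma)$, $y=e^\psi w$, and
\[
F=\norm{\dot y}^2+(p^2+k^2r^2)\norm{y}^2-q_t(y).
\]
By \eqref{eqw} we have $\ddot y=Q_ty+2p\dot y+(U+\dot p-p^2-k^2r^2)y$, and therefore
\begin{equation}\label{id}
\frac1m\frac d{dt}(mF)=A\norm{\dot y}^2+B\norm{y}^2+(\gamma q_t-\dot q_t)(y)
+2\Re\bigl((\dot p+U)y,\dot y\bigr),
\end{equation}
where
\[
A=4p-\gamma,\qquad B=2p\dot p-\gamma p^2+(2-\gamma)k^2r^2 .
\]
If
\begin{equation}\label{abs}
4|\dot p+U|^2\leq AB,
\end{equation}
then the modulus of the last term of \eqref{id} is at most
$\frac12(|A|\norm{\dot y}^2+|B|\norm y^2)$.

We first prove \eqref{plus}. Let $T=\Lambda+3$. On $[t_0,T]$ we choose
\[
\gamma=\e,\qquad\dot p=\e p,\qquad p(t_0)=\tau .
\]
Then $F(t_0)=F_+$, $\tau\leq p\leq(1+\delta/2)\tau$ and $1/2\leq m\leq1$. We have
$A\geq3\tau$, $B\geq\e p^2+k^2r^2$ and $|\dot p+U|^2\leq\e^2(2p+kr)^2\leq5B$, so
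\eqref{abs} holds. Also $\gamma q_t-\dot q_t\geq\e q_t/2$. Since
$e^\psi\dot w=\dot y-py$ and $\e\geq ce^{-t}$, we obtain
\begin{equation}\label{mono}
\frac d{dt}(mF)\geq ce^{2\psi-t}N^2\quad\text{on }[t_0,T].
\end{equation}
On $[T,\infty)$ we set $\beta=e^{-\mu(t-T)}$ and choose
\[
\gamma=2-\beta,\qquad\dot p=\tfrac12-p .
\]
Here $1/2\leq p\leq2\tau$, and $\beta kr\geq e^3\tau$ because $\mu\leq1$. It follows that
\begin{gather*}
A\geq\beta,\qquad B\geq\beta k^2r^2-4p^2\geq\tfrac12\beta k^2r^2,\\
|\dot p+U|\leq2\tau+2\e(T)\beta kr\leq\tfrac15\beta kr .
\end{gather*}
Thus \eqref{abs} holds again. As $\gamma q_t-\dot q_t\geq0$, the function $mF$ is
non-decreasing on all of $[t_0,\infty)$.

For $t\geq T$ we have $\psi\leq\psi(T)+2\tau+(t-T)/2$ and $m\leq Ce^{-2(t-T)}$. Hence
\[
mF\leq Ce^{2\psi(T)+4\tau+T}\bigl(\norm{\pa_rv}^2+k^2\norm v^2\bigr)
\]
for large $t$. The mean of the last factor tends to $2k^2|u|_Y^2$, and
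$k^2e^T\leq e^3\tau^2$. So $mF\leq e^{2\psi(\Lambda)+C\tau}|u|_Y^2$ for all $t$, and
\eqref{mono} gives
\begin{equation}\label{long}
F_++c\int_{t_0}^\Lambda e^{2\psi-t}N^2dt\leq e^{2\psi(\Lambda)+C\tau}|u|_Y^2 .
\end{equation}
Since $\tau(t-t_0)\leq\psi\leq(1+\delta/2)\tau t$ on $[t_0,\Lambda]$, this implies
\eqref{plus}.

We next prove \eqref{minus}. We fix $L$ such that $12e^{-2L}\leq\delta/4$. By
\eqref{long} and $-F_+\leq2N(t_0)^2$, there is $T'\in[\Lambda-L-1,\Lambda-L]$ with
\begin{equation}\label{Tp}
N(T')^2\leq e^{\Lambda+C\tau}|u|_Y^2+N(t_0)^2 .
\end{equation}
On $[t_0,T']$ we now make a new choice:
\[
\gamma=-\e,\qquad\dot p=-\eta p,\qquad p(t_0)=-\tau,\qquad
\text{where }\eta=\e+24k^2r^2/\tau^2 .
\]
Then $F(t_0)=F_-$ and $1\leq m\leq2$. Since $\int_{t_0}^{T'}\eta\leq\delta/2$, we have
$(1-\delta/2)\tau\leq|p|\leq\tau$. Therefore
\[
-A\geq3|p|,\qquad-B\geq\eta p^2-3k^2r^2\geq\tfrac12\eta p^2,\qquad
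|\dot p+U|\leq3\eta|p| .
\]
As $\eta\leq1$ and $\tau$ is large, \eqref{abs} holds. Moreover
$\gamma q_t-\dot q_t\leq-\e q_t/2$. Thus $\frac d{dt}(mF)\leq-ce^{2\psi-t}N^2$, and
\[
-F_-+c\int_{t_0}^{T'}e^{2\psi-t}N^2dt\leq-(mF)(T')\leq Ce^{2\psi(T')}N(T')^2 .
\]
Here $\psi\geq-\tau(t-t_0)$ and $\psi(T')\leq-(1-\delta/2)\tau(\Lambda-C)$. Inserting
\eqref{Tp}, we obtain \eqref{minus}.
\end{proof}

If we disregard the sign of $F_\pm$ and use only $|F_\pm|\leq C\tau^2N(t_0)^2$, we get
the following.

\begin{cor}
Under the conditions of Proposition~\ref{main}, for $t_0\leq t'<t_1$,
\begin{align}
\norm u_{[t',t_1]}&\leq C\tau e^{-\tau(t'-t_0)}N(t_0)+Ce^{(1+\delta)\tau\Lambda}|u|_Y,
\label{Cplus}\\
\norm u_{[t_0,t_1]}&\leq C\tau e^{\tau(t_1-t_0)}
\bigl(N(t_0)+e^{-(1-\delta)\tau\Lambda}|u|_Y\bigr).\label{Cminus}
\end{align}
\end{cor}

To control the sign of $F_\pm$, we need solutions with prescribed boundary values.

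\begin{lem}\label{ext}
Let $\Gamma$ be a compact hypersurface cutting $M$ into two connected parts, each of
which contains an end. On either part, the Dirichlet problem and the Robin problem with
a smooth real coefficient have a unique outgoing solution for all smooth boundary data.
The solution of the Dirichlet problem depends continuously on the data from
$H^{1/2}(\Gamma)$ to $L^2_{loc}$. The Dirichlet-to-Neumann map is a pseudodifferential
operator with the principal symbol $|\xi|$.
\end{lem}

\begin{proof}
If the data vanish, there is no flux through $\Gamma$, so the far field vanishes by
\eqref{flux}. Letting $\tau\to\infty$ in \eqref{Cplus}, we see that the solution
vanishes on an open set, and hence everywhere by unique continuation.

For the existence we use the single layer potential $u=R(k)(\f\,\delta_\Gamma)$. It is
well defined and outgoing, since $R(k)$ differs locally from a parametrix by a smoothing
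operator. The map $\f\mapsto u|_\Gamma$ is a pseudodifferential operator with the
principal symbol $(2|\xi|)^{-1}$. The outer normal derivative from either side is
$\f/2$, up to an operator of order $-1$ (\cite{Ta}, Section~7.11). So the Dirichlet and
the Robin data are given by elliptic operators of index zero applied to $\f$. If either
of them vanishes, then $u=0$ on one side by the uniqueness. Then $u|_\Gamma=0$, and
$u=0$ on the other side too, so $\f=0$. Thus both operators are invertible, and all the
claims follow.
\end{proof}

The lemma applies to the exterior problems on $[t_0,\infty)\times Y$ for any $M$. Indeed,
these problems involve each end separately, and we may join an end to a copy of itself.

\section{The Poisson operator on a compact set}

In this section we prove Theorem~\ref{T1}. We take $t_0$ so large that
$\Omega\subset M_{t_0}$ and $M_{t_0}$ is connected.

We use two interior estimates for solutions on $M$. By elliptic regularity,
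\begin{equation}\label{ell}
N_u(t_0)\leq C(1+k)^C\norm u_{t_0+1}.
\end{equation}
Next, for a non-empty open set $\Omega'\subset M_{t_0+2}$ there is $\alpha\in(0,1)$ such
that
\begin{equation}\label{small}
\norm u_{t_0+2}\leq Ce^{Ck}\norm u_{L^2(\Omega')}^{\alpha}\norm u_{t_0+3}^{1-\alpha}.
\end{equation}
This is the propagation of smallness for elliptic equations (\cite{ARRV}, Section~5),
applied to the function $e^{kx_0}u(x)$ on $\re\times M$. That function is annihilated
by $\pa_{x_0}^2+\triangle_g-V$, which does not depend on $k$.

For a solution $z$ on $[t_0,\infty)\times\pa M$ we write
\[
Z=N_z(t_0)+\norm z_{[t_0,t_0+3]} .
\]
The next lemma will mostly be used with $z=0$.

\begin{lem}\label{doub}
Let $\tau$ be admissible, and let $u$ be a solution on $M$. Suppose that $u-z$ has a far
field, and that
\[
\norm u_{t_0+1}=1,\qquad Z\leq1,\qquad|u-z|_{\pa M}\leq e^{\tau\Lambda}.
\]
Then
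\[
\norm u_{L^2(\Omega)}\geq e^{-C\tau},\qquad\text{and}\qquad
Z+|u-z|_{Y_i}\geq e^{-C\tau\Lambda}\quad\text{for each }i .
\]
\end{lem}

\begin{proof}
We apply \eqref{Cminus} to $u-z$ with the parameter $2\tau$. With \eqref{ell}, this
gives $\norm u_{t_0+3}\leq e^{C\tau}$. By \eqref{small},
$\norm u_{L^2(\Omega')}\geq e^{-C\tau}$ for any fixed $\Omega'$, which proves the first
claim. We now take $\Omega'=(t_0+1,t_0+2)\times Y_i$, and apply \eqref{Cplus} to $u-z$
with the parameter $K\tau$:
\[
e^{-C\tau}\leq\norm u_{L^2(\Omega')}
\leq Z+CK\tau^Ce^{-K\tau}+Ce^{2K\tau(\Lambda+\log K)}|u-z|_{Y_i}.
\]
If $K$ is a sufficiently large constant, the middle term on the right is less than half
of the left hand side. The second claim follows.
\end{proof}

\begin{cor}\label{apri}
Let $u$ be a solution on $M$ such that $u-z$ is outgoing on every end. Then
$\norm u_{t_0+1}\leq e^{\delta\tau\Lambda}Z$ for admissible $\tau$.
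\end{cor}

\begin{proof}
We may assume $\norm u_{t_0+1}=1$ and $Z\leq1$. Let $\tau_0=C_1(1+k)$ with a large fixed
$C_1$, and let $\Lambda_0=\log(\tau_0/k)$. By Green's formula the total flux of $u$
through $\{t=t_0\}$ is zero. So \eqref{flux} for $u-z$, together with \eqref{ell}, gives
$k|u-z|_{\pa M}^2\leq C(1+k)^CZ$. Hence
\[
|u-z|_{\pa M}\leq e^{\tau_0\Lambda_0}Z^{1/2}.
\]
Lemma~\ref{doub} applies with the parameter $\tau_0$, and shows that
$Z\geq e^{-C\tau_0\Lambda_0}$. Finally, $C\tau_0\Lambda_0\leq\delta\tau\Lambda$ if
$\tau\geq C\tau_0/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\nu=\nu_j(Y)$ be admissible. It suffices to prove the bounds with a fixed multiple
of $\delta$ in place of $\delta$.

We begin with the upper bound, and set $\tau=(1-\delta)\nu$. Let $f\in L^2(Y)$ and
$u=\Po(k)f$. By Lemma~\ref{ext} there is a unique solution $z$ on $[t_0,\infty)\times Y$
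such that $u-z$ is outgoing and the function $w$ associated with $z$ satisfies
\[
\dot w=\tau w\quad\text{at }t=t_0 .
\]
We set $z=0$ on the other ends. The flux of $z$ vanishes, so $|z|_Y=\sqrt2\norm f$.

Suppose that $w(t_0)$ is orthogonal to the first $j-1$ eigenfunctions of $q$. This
restricts $f$ to a subspace of codimension at most $j-1$, and it implies
\begin{equation}\label{high}
q(w(t_0))\geq\nu^2\norm{w(t_0)}^2 .
\end{equation}
Since $k^2e^{2t_0}\leq\delta\nu^2/2$, we obtain
\[
-F_-\geq\Bigl(1-\frac\delta2-(1-\delta)^2-\frac\delta2\Bigr)q(w(t_0))
\geq\frac\delta6N_z(t_0)^2 .
\]
Thus the last term of \eqref{minus}, applied to $z$ with $t_1=t_0+3$, can be absorbed
into the left hand side. This gives $Z\leq e^{C\tau-(1-\delta)\tau\Lambda}\norm f$. By
Corollary~\ref{apri},
\begin{equation}\label{up}
\norm{\Po(k)f}_{t_0+1}\leq e^{-(1-3\delta)\tau\Lambda}\norm f
\leq(k/\nu)^{(1-5\delta)\nu}\norm f .
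\end{equation}
The upper bound follows by the min-max principle.

For the lower bound we set $\tau=(1+\delta)\nu$. Let $\f$ be in the span of the first $j$
eigenfunctions of $q$, and let $z$ be the outgoing solution on $[t_0,\infty)\times Y$
with $w(t_0)=\f$. We denote its far field by $(0,\bar f)$. Since
$q_{t_0}(\f)\leq(1+\delta/2)\nu^2\norm\f^2\leq(1-\delta)\tau^2\norm\f^2$, we have
\[
F_+\geq\norm{\dot w(t_0)+\tau\f}^2+\delta\tau^2\norm\f^2\geq cN_z(t_0)^2 .
\]
Hence $N_z(t_0)\leq Ce^{(1+\delta)\tau\Lambda}\norm f$ by \eqref{plus}. In particular
$\f\mapsto f$ is injective, so these $f$ form a subspace $\mathcal V_j\subset L^2(Y)$ of
dimension $j$. For $u=\Po(k)f$, formula \eqref{wr} gives
\[
2k\norm f^2=|[z,u]_Y|\leq N_z(t_0)N_u(t_0).
\]
Using \eqref{ell}, we conclude that
\begin{equation}\label{low}
|u|_{\pa M}=\sqrt2\norm f\leq(\nu/k)^{(1+4\delta)\nu}\norm u_{t_0+1}
\quad\text{for }f\in\mathcal V_j .
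\end{equation}
Now Lemma~\ref{doub} applies with $z=0$ and the parameter $2\nu$. It gives
\[
\norm u_{L^2(\Omega)}\geq e^{-C\nu}\norm u_{t_0+1}\geq(k/\nu)^{(1+5\delta)\nu}\norm f
\quad\text{for }f\in\mathcal V_j,
\]
and the min-max principle completes the proof.
\end{proof}

\section{The transmission matrix}

From now on $\mathcal V_j$ denotes the subspace in \eqref{low} for $Y=Y_1$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $f\in L^2(Y_1)$ and $u=\Po(k)f$. Then $u$ is outgoing on the second end, and
$|u|_{Y_2}=\norm{S_{21}f}$. By \eqref{flux} and \eqref{ell},
\[
k\norm{S_{21}f}^2\leq N_u(t_0)^2\leq C(1+k)^C\norm u_{t_0+1}^2 .
\]
So the upper bound follows from Theorem~\ref{T1}. If $f\in\mathcal V_j$, then
\eqref{low} and the second claim of Lemma~\ref{doub}, with $z=0$ and the parameter
$2\nu$, give
\[
\norm{S_{21}f}\geq(k/\nu)^{C\nu}\norm u_{t_0+1}\geq(k/\nu)^{(C+2)\nu}\norm f .
\]
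This proves the lower bound.
\end{proof}

In the rest of the paper $k$ is fixed, and constants may depend on it. We write
$A_i=\chi_{M_{t_0+1}}\Po_{Y_i}(k)$.

\begin{proof}[Proof of Theorem~\ref{T3}-(1)]
Let $f\in L^2(Y_1)$ and $f'\in L^2(Y_2)$. By \eqref{wr} we have
$[\Po f,\Po f']_{Y_2}=2ik\int(S_{21}f)f'$, and hence
\begin{equation}\label{bil}
\Bigl|\int_{Y_2}(S_{21}f)f'\Bigr|\leq C\norm{A_1f}\,\norm{A_2f'} .
\end{equation}
Thus $S_{21}={}^tA_2KA_1$ with an operator $K$ of norm at most $C$. By Horn's inequality
(\cite{Si}, Chapter~1),
\begin{equation}\label{horn}
\prod_{i\leq j}\sigma_i\leq C^j\prod_{i\leq j}s_i(A_1)s_i(A_2).
\end{equation}
By Theorem~\ref{T1}, $-\log(s_i(A_1)s_i(A_2))\sim\Theta_i$, and the claim follows.
\end{proof}

Consequently, only lower bounds on $\sigma_j$ are needed to prove \eqref{weyl}. We set
$x_j=\log(1/\sigma_j)$ and $X_j=x_1+\dots+x_j$.

\begin{lem}\label{taub}
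If $X_j\leq(1+o(1))\sum_{i\leq j}\Theta_i$, then \eqref{weyl} holds. In particular it
holds if $x_j\leq(1+o(1))\Theta_j$.
\end{lem}

\begin{proof}
By Theorem~\ref{T3}-(1), $X_j\sim\sum_{i\leq j}\Theta_i$. Let $l=\lfloor aj\rfloor$ with
$0<a<1$. As $x_j$ is non-decreasing,
\[
(X_j-X_{j-l})/l\leq x_j\leq(X_{j+l}-X_j)/l .
\]
We divide by $\Theta_j$, let $j\to\infty$, and then let $a\to0$.
\end{proof}

We next consider surfaces. Let $\ell_i$ be the length of $Y_i$, so that
$\kappa(Y_i)=\pi/\ell_i$. The following lemma replaces \eqref{small} by an inequality
with the optimal exponents.

\begin{lem}\label{dong}
Let $n=2$. Let $\omega_i$ be the harmonic function on $M_s$ which equals $1$ on
$\{s\}\times Y_i$ and $0$ on the rest of the boundary.\newline
(1) $\omega_i\to\ell_i/\sum_l\ell_l$ locally uniformly as $s\to\infty$.\newline
(2) Let $u$ be a solution on $M$, and $G=|u|^2+|\nabla u|^2$. Then
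\[
\log G(x)\leq C_s+\sum_i\omega_i(x)\log\max_{\{s\}\times Y_i}G\quad\text{for }x\in M_s .
\]
\end{lem}

\begin{proof}
(1) We have $0\leq\omega_i\leq1$. Comparison with a piecewise linear function of $t$
shows that the Dirichlet integral of $\omega_i$ is $O(1/s)$. So the limit of any locally
uniformly convergent subsequence is a constant. Let $\phi\in C^\infty(M)$ be equal to
$t$ for $t\geq t_0$. Then $\triangle_g\phi=O(r^{-2-\mu})$ is integrable, and its
integral is $\sum_l\ell_l$. Green's formula for $\omega_i$ and $\phi-s$ gives
\[
\int_{M_s}\omega_i\,\triangle_g\phi=\int_{\{s\}\times Y_i}\pa_r\phi\ \longrightarrow\ \ell_i .
\]
By dominated convergence, this identifies the constant.

(2) We may assume that $u$ is real. We follow Dong \cite{Do}. Let $H$ be the trace-free
part of the Hessian of $u$. Since $\triangle_gu=(V-k^2)u$, Bochner's formula gives
$\triangle_gG\geq2|H|^2-CG$ on $M_s$. We also have
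$\nabla G=2H\nabla u+(2+V-k^2)u\nabla u$, and in two dimensions
$|H\nabla u|^2=\frac12|H|^2|\nabla u|^2$. Therefore
\[
G\triangle_gG-|\nabla G|^2\geq2|H|^2u^2-C|H||u|G-CG^2\geq-C'G^2 .
\]
Thus $\triangle_g\log G\geq-C'$ wherever $G>0$, and the claim follows from the maximum
principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}-(2)]
Let $\nu=\nu_j(Y_1)$ and $\nu'=\nu\ell_1/\ell_2$. Given $\delta$ and $t_0$, we fix $s$ so
large that
\[
\frac{\omega_1}{\omega_2}\leq(1+\delta)\frac{\ell_1}{\ell_2}\ \text{ on }M_{t_0+1},
\qquad(1+10\delta)(s-1-t_0)\geq(1+9\delta)s .
\]
Let $j$ be large, $f\in\mathcal V_j$ and $u=\Po f$, normalized by $\norm u_{t_0+1}=1$.

On the first end we use \eqref{Cminus} with $\tau=(1+6\delta)\nu$ and $t_1=s+1$. By
\eqref{low} and elliptic regularity,
\[
G^{1/2}\leq\nu^Ce^{(1+6\delta)\nu s}\quad\text{on }\{s\}\times Y_1 .
\]
On the other ends $u$ is outgoing, so $|u|_{Y_i}\leq C$ by \eqref{flux}. Then
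\eqref{Cminus} with a fixed $\tau$ gives $G\leq C$ on $\{s\}\times Y_i$ for $i\geq2$.
There is a point of $M_{t_0+1}$ at which $G\geq c$. We apply Lemma~\ref{dong}-(2) at
this point and obtain
\[
\max_{\{s\}\times Y_2}G^{1/2}\geq\nu^{-C}e^{-(1+8\delta)\nu's}.
\]
By elliptic regularity, $\norm u_{[s-1,s+1]}$ on the second end has a lower bound of the
same form.

We compare this with \eqref{Cplus} for $Y=Y_2$, $t'=s-1$ and $\tau=(1+10\delta)\nu'$. The
first term on the right of \eqref{Cplus} is at most $\nu^Ce^{-(1+9\delta)\nu's}$, which
is negligible for large $j$. Hence
\[
\norm{S_{21}f}\geq e^{-C\nu-(1+\delta)\tau\Lambda}.
\]
Together with \eqref{low}, this shows that $x_j\leq(1+13\delta)(\nu+\nu')\log j$ for
large $j$. Since $(\nu+\nu')\log j\sim\Theta_j$ and $\delta$ is arbitrary,
Lemma~\ref{taub} applies.
\end{proof}

For the remaining proofs we recall how $S(k)$ changes under a perturbation. Let $P+W$ be
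another operator satisfying Assumption~A, where $W$ is a differential operator of order
at most two whose coefficients are supported in a compact set $M'\subset M_{t_0}$. Let
$R_W(k)$ be its resolvent. By the resolvent equation, $1+WR(k)$ is invertible on
$L^2(M')$, with the inverse $1-WR_W(k)$. The perturbed solution with the incoming part
$f$ is $\Po f-R(k)\f$, where $\f=(1+WR(k))^{-1}W\Po f$. By Green's formula,
$[R(k)\f,\Po f']_{\pa M}=-\int_M\f\,\Po f'$. Hence \eqref{wr} gives
\begin{equation}\label{pert}
2ik\int_{\pa M}\bigl((S_W-S)f\bigr)f'=\int_M\bigl((1+WR(k))^{-1}W\Po f\bigr)\,\Po f' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}-(3)]
We first treat the symmetric manifold itself. Let $\iota$ be the involution and $\Gamma$
its fixed point set. We identify $Y_2$ with $Y_1$ by $\iota$. Let $f\in L^2(Y_1)$,
$u=\Po f$ and $u^\pm=u\pm u\circ\iota$. On the first end $u^\pm$ has the far field
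$(f,S_\pm f)$, where $S_\pm=S_{11}\pm S_{21}$. On $\Gamma$ we have
\[
u^+=2u,\qquad\pa_nu^+=0,\qquad u^-=0,\qquad\pa_nu^-=2\pa_nu .
\]
In particular $u^+$ has no flux, so $\norm{S_+f}=\norm f$. By Green's formula on the first
half of $M$ and \eqref{wr},
\[
4\Bigl|\int_\Gamma(\pa_nu)\bar u\Bigr|=\bigl|[u^-,\overline{u^+}]_{Y_1}\bigr|
=2k\bigl|(S_-f-S_+f,S_+f)\bigr|\leq4k\norm{S_{21}f}\,\norm f .
\]
On the second half of $M$, the function $u$ is the outgoing solution with the Dirichlet
data $u|_\Gamma$. Let $\Omega$ be a ball in this half. By Lemma~\ref{ext} and G\aa rding's
inequality, there is $j_0$ such that
\[
\Bigl|\int_\Gamma(\pa_nu)\bar u\Bigr|\geq c\norm u_{H^{1/2}(\Gamma)}^2
\geq c'\norm u_{L^2(\Omega)}^2
\]
whenever $u|_\Gamma$ is orthogonal to the first $j_0$ eigenfunctions of the Laplacian of
$\Gamma$. By the min-max principle,
\begin{equation}\label{mirror}
\sigma_j\geq c\,s_{j+j_0}(\chi_\Omega\Po_{Y_1})^2 .
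\end{equation}
Theorem~\ref{T1} and Lemma~\ref{taub} now give \eqref{weyl}.

We need this estimate in a slightly sharper form. Let $a_j=s_j(A_1)=s_j(A_2)$. By
Theorem~\ref{T1}, for large $j$, Lemma~\ref{doub} applies with $z=0$ and the parameter
$2\nu_j(Y_1)$ on the span of the first $j$ singular vectors of $A_1$. Hence
$s_j(\chi_\Omega\Po_{Y_1})\geq e^{-Cj^{1/d}}a_j$ for all $j$. With \eqref{mirror} and
$\log a_j=O(j^{1/d}\log j)$, we obtain
\begin{equation}\label{defect}
\prod_{i\leq j}\sigma_i\geq e^{-Cj^{1+1/d}}\prod_{i\leq j}a_i^2 .
\end{equation}

We turn to the deformations. Let $J\ni0$ be a compact interval on which $g+\zeta g'>0$,
and write the deformed operator as $P+W_\zeta$. The coefficients of $W_\zeta$ are
holomorphic in $\zeta$ near $J$, and $1+W_\zeta R(k)$ is invertible for $\zeta\in J$. So
its inverse is holomorphic and bounded on a connected complex neighborhood $D$ of $J$. By
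\eqref{pert}, the transmission matrix extends to a holomorphic family $S_{21}(\zeta)$ on
$D$. It satisfies \eqref{bil} uniformly on $D$, with the operators $A_i$ of the symmetric
manifold, and hence it satisfies \eqref{horn}. Therefore the subharmonic functions
\[
\Phi_j(\zeta)=j^{-1-1/d}\Bigl(\log\bigl\|{\textstyle\bigwedge^j}S_{21}(\zeta)\bigr\|
-\log\Bigl(C^j\prod_{i\leq j}a_i^2\Bigr)\Bigr)
\]
are non-positive on $D$. Here the norm of the exterior power is the product of the first
$j$ singular values. By \eqref{defect}, $\Phi_j(0)\geq-C$.

Such a family is bounded in $L^1_{loc}(D)$ (\cite{Ho}, Theorem~4.1.9). By the Riesz
decomposition, near $J$ each $\Phi_j$ is the sum of a uniformly bounded harmonic function
and the logarithmic potential of a measure of uniformly bounded mass. It follows that
$\int_J\Phi_j^2\,d\zeta\leq C$. Let $j_l=\lfloor\exp(l^{2/3})\rfloor$. Then
$\sum_l(\log j_l)^{-2}<\infty$, so
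\[
\Phi_{j_l}(\zeta)/\log j_l\to0\quad\text{for almost every }\zeta\in J .
\]
For such $\zeta$ we have $X_j\sim\sum_{i\leq j}\Theta_i$ along the sequence $j_l$. Since
$X_j$ is non-decreasing and $j_{l+1}/j_l\to1$, this holds along all $j$.
Lemma~\ref{taub} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Let $A=W^{1/2}\Po(k)$. Since $\overline{\Po f}=\Po(\overline{Sf})$, formula \eqref{pert}
can be written as
\[
2ik(S^*S_W-1)=A^*(1-K)A,\qquad K=W^{1/2}R_W(k)W^{1/2}.
\]
The singular values of this operator are $b_j=2k|e^{i\vartheta_j}-1|$. As $K$ is compact,
$\Re(1-K)\geq1/2$ on a subspace of some finite codimension $j_0$. Hence
$b_j\geq\frac12s_{j+j_0}(A)^2$. By Horn's inequality,
$\prod_{i\leq j}b_i\leq C^j\prod_{i\leq j}s_i(A)^2$. Theorem~\ref{T1}, applied to a ball
on which $W\geq c$ and to a neighborhood of the support of $W$, gives
$-\log s_j(A)\sim d^{-1}\kappa(\pa M)j^{1/d}\log j$. We conclude as in the proof of
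Lemma~\ref{taub}.
\end{proof}

\appendix
\section{An exception to the Weyl law}

Here we prove Theorem~\ref{T3}-(4). Let $d\geq2$ and $\mathbb T^d=\re^d/2\pi\mathbb Z^d$.
Let $h_1$ be a metric on $\mathbb T^d$ with constant coefficients, and let $h_2\neq h_1$
be its pull-back by an element of $SL(d,\mathbb Z)$. On $M=\re\times\mathbb T^d$ we take
$V=0$ and a metric which is invariant under the translations of $\mathbb T^d$ and
satisfies
\[
g=dx^2+x^2h_1\ \text{ for }x\leq-1,\qquad g=dx^2+x^2h_2\ \text{ for }x\geq1 .
\]
The two ends are isometric cones. Let $|\cdot|_i$ be the norm dual to $h_i$, and let $v_0$
be the common volume of the ellipsoids $\{|\xi|_i\leq1\}$. Then
$\kappa(Y_1)=\kappa(Y_2)=v_0^{-1/d}$.

The transmission matrix is diagonal in the basis $e_m=e^{im\cdot\theta}$,
$m\in\mathbb Z^d$. Let $\sigma(m)$ be the modulus of its $m$-th entry. If $f=e_m$ on
$Y_i$, then the solution $z$ in the proof of the upper bound of Theorem~\ref{T1} is a
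multiple of $e_m$ for each $t$. So \eqref{high} holds with $\nu=|m|_i$, and hence so does
\eqref{up}. Using \eqref{bil} with $f=e_m$ and $f'=e_{-m}$, we obtain
\[
\log\frac1{\sigma(m)}\geq(1-o(1))\bigl(|m|_1+|m|_2\bigr)\log|m|
\quad\text{as }|m|\to\infty .
\]
The number of $m$ with $|m|_1+|m|_2\leq\rho$ is asymptotic to $v_1\rho^d$, where
\[
v_1=\frac1d\int_{S^{d-1}}\bigl(|\xi|_1+|\xi|_2\bigr)^{-d}d\xi
<\frac{2^{-d}}{d}\int_{S^{d-1}}\frac{|\xi|_1^{-d}+|\xi|_2^{-d}}2\,d\xi=2^{-d}v_0 .
\]
The inequality is strict because $x\mapsto x^{-d}$ is strictly convex and $h_1\neq h_2$.
Therefore
\[
\liminf_{j\to\infty}\frac{\log(1/\sigma_j)}{\Theta_j}
\geq\frac{v_1^{-1/d}}{2v_0^{-1/d}}>1,
\]
and \eqref{weyl} fails. A mirror symmetric manifold with the same two ends satisfies
\eqref{weyl}. Hence for $n\geq3$ no asymptotic formula for $\log\sigma_j$ that depends
only on the ends can hold on all manifolds. \qed

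\end{document}
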